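\documentclass[12pt,reqno,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title{A Short Proof of Global Continuation for a Degenerate Diffusive Hamilton-Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attouchi and Barles proved that the generalized Dirichlet problem for $u_t-\Delta_pu+|Du|^q=f$, with $q>p\geq2$, has a unique continuous viscosity solution defined for all time. We give a short proof of this theorem under the same assumptions. Earlier proofs of the underlying Strong Comparison Result first establish some regularity of subsolutions near the boundary: either a cone condition, or a H\"older estimate after regularization in time. We remove this stage. The semicontinuous sub- and supersolution are compared directly, up to the boundary, by one doubling of variables. The test function contains an inward shift and a boundary penalization whose gradients cannot cancel.
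\end{abstract}

\vspace{0.5cm}
\noindent{\bf Key-words:} degenerate parabolic equations, $p$-Laplacian, viscosity solutions, loss of boundary conditions, strong comparison.

\section{Introduction and Main Result}

Let $\Omega\subset\R^N$ be a bounded domain, $0<T\leq+\infty$ and $q>p\geq2$. This article concerns the problem
\begin{align}
u_t-\dv\left(|Du|^{p-2}Du\right)+|Du|^q&=f(x,t)&&\text{in }\Omega\times(0,T),\label{pb}\\
u(x,0)&=u_0(x)&&\text{on }\Ob,\label{initial}\\
u(x,t)&=g(x,t)&&\text{on }\pO\times(0,T),\label{boundary}
\end{align}
with continuous data such that
\begin{equation}\label{compa}
u_0=g(\cdot,0)\quad\text{on }\pO.
\end{equation}

The gradient of a solution can blow up on $\pO$ in finite time \cite{Att}. To go past that time, one gives up the pointwise form of \eqref{boundary} and asks only that
\begin{align}
\min\left(u_t-\dv\left(|Du|^{p-2}Du\right)+|Du|^q-f,\ u-g\right)&\leq0,\label{relsub}\\
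\max\left(u_t-\dv\left(|Du|^{p-2}Du\right)+|Du|^q-f,\ u-g\right)&\geq0\label{relsuper}
\end{align}
on $\pO\times(0,T)$, in the viscosity sense. Barles and Da Lio \cite{BDL} solved this generalized problem for $p=2$ and for a class of fully nonlinear equations. The actual loss of the boundary values was later studied in \cite{PS,QR}. The extension to $p>2$ is the main theorem of Attouchi and Barles \cite[Theorem 1.1]{AB}, and our purpose is to give a simpler proof of it.

\begin{theor}\label{main}
Let $q>p\geq2$, let $\Omega$ be a bounded domain of class $C^2$ and let $0<T\leq+\infty$. If $u_0\in C(\Ob)$, $f\in C(\Ob\times[0,T))$ and $g\in C(\pO\times[0,T))$ satisfy \eqref{compa}, then \eqref{pb}--\eqref{boundary} has exactly one viscosity solution $u\in C(\Ob\times[0,T))$, the boundary condition being read as \eqref{relsub}--\eqref{relsuper}.
\end{theor}

The case $T=+\infty$ gives the global solution. Data which are continuous on a closed interval $[0,T]$ can be extended to all times, so the solution is then continuous on $\Ob\times[0,T]$.

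By Perron's method, the theorem reduces to a Strong Comparison Result (SCR) between an upper semicontinuous (usc) subsolution $u$ and a lower semicontinuous (lsc) supersolution $v$. The difficulty is that $u$ satisfies no differential inequality on $\pO$. When $u(x,t)$ is compared with $v(y,s)$, the point $x$ must therefore be kept inside $\Omega$. The usual device, which goes back to Soner \cite{Soner} (see \cite{BR} for second-order equations), is to penalize a quantity such as
$$z=\frac{x-y}{\eps}-\nu(y),$$
where $\nu$ is an inward vector field, and to prove that $z\to0$ at the maximum points. For this one needs the boundary values of $u$ to be attained along nontangential sequences, which is known as the cone condition.

In \cite{BDL}, the cone condition is proved as a separate property of subsolutions. In \cite{AB}, the subsolution is replaced by its sup-convolution in time, which is then shown to be H\"older continuous up to the boundary. This relies on an extension to the $p$-Laplacian of the estimate of Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} (see also \cite{Barles,AT}). That extension in turn uses state-constraint supersolutions in balls and a second comparison theorem, for a stationary equation.

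Our proof uses none of these steps, because it does not need $z\to0$. Let $d$ be the distance to $\pO$ and let $\eta>0$ be small. We compare $(1-\eta)u$ with $v$ by means of the penalization
$$\eta|z|^4+\eta\,b\big(d(x)/\eps\big),$$
where $b$ is a nonincreasing function of one variable which blows up at $0$ and vanishes on $[1,+\infty)$. The second term keeps $x$ in $\Omega$. Since $b$ can be chosen below a fixed constant at any prescribed point, the penalization costs only $O(\eta)$ along a given sequence approaching $\pO$, however tangential it is.

The key observation is a sign. When $d(x)<\eps$, the vector $z$ has an outward component of size at least $1$, so the gradients in $x$ of both terms point outward. They add up to a gradient of size at least $\eta/\eps$, and then $|Du|^q$ dominates the diffusion because $q>p$. When $d(x)\geq\eps$, the second term is absent, and the error caused by the first one is absorbed by the same gradient term.

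Several ingredients are borrowed. The quartic shifted penalization and the multiplication of $u$ by a constant less than $1$ are used as in \cite{BDL,AB}, and we follow \cite{AB} in treating the $p$-Laplacian through the square root of its diffusion matrix. Our function $b$ combines a power and a logarithm of the distance, two profiles familiar from Lasry and Lions \cite{LL}; the power is the one behind the H\"older estimates of \cite{CLP,Barles,AB}. What appears to be new is to place this profile next to the shift in one test function, and to use the sign above instead of any regularity of $u$. The only substantial result we quote is the Jensen--Ishii lemma. The H\"older estimate and the ergodic problem, which are also studied in \cite{AB}, are not considered here.

Section 2 fixes the definitions, treats the boundary and initial conditions and states the SCR. Section 3 derives Theorem \ref{main} from it. The Appendix contains the construction of $b$ and the complete proof of the SCR.

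\section{Preliminaries and Boundary Conditions}

The assumptions of Theorem \ref{main} are in force throughout. We write $P=(x,t)$ and
$$Q=\Omega\times(0,T),\qquad K=\Ob\times[0,T),\qquad \Gamma=K\setminus Q.$$
By \eqref{compa}, $u_0$ and $g$ together define a continuous function $G$ on $\Gamma$.

We fix a function $d\in C^2(\R^N)$ which is positive in $\Omega$ and equals the signed distance to $\pO$ near $\pO$. We also fix a smooth, compactly supported vector field $\nu$ such that
\begin{equation}\label{nu}
\nu\cdot Dd\geq3\quad\text{on }\pO.
\end{equation}
Any such field with $|\nu-4Dd|\leq1$ on $\pO$ will do.

For $\xi\neq0$, set
$$\sigma(\xi)=|\xi|^{\frac{p-2}{2}}\left(I+\big(\sqrt{p-1}-1\big)\frac{\xi\otimes\xi}{|\xi|^2}\right).$$
This symmetric matrix is smooth in $\xi\neq0$, is positively homogeneous of degree $(p-2)/2$, and extends continuously to $\xi=0$. Its square is $|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi$. Hence \eqref{pb} reads $\cL u=0$, where
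$$\cL\phi:=\phi_t-\tr\left(\sigma(D\phi)^2D^2\phi\right)+|D\phi|^q-f.$$

A locally bounded usc function $u$ on $K$ is a \emph{subsolution} of \eqref{pb}--\eqref{boundary} if, whenever $\phi$ is $C^2$ and $u-\phi$ has a local maximum relative to $K$ at $P$,
$$\cL\phi(P)\leq0,\qquad\text{or}\qquad P\in\Gamma\ \text{ and }\ u(P)\leq G(P).$$
\emph{Supersolutions} are defined in the same way, with lsc functions, minima and the reverse inequalities. A \emph{solution} is both. This is the standard meaning of \eqref{relsub}--\eqref{relsuper}, see \cite[Section 7]{CIL}. The definition also relaxes \eqref{initial}, but the next proposition shows that this makes no difference. The proposition is known \cite{BDL,AB}; here is a direct proof.

\begin{propo}\label{bc}
Every subsolution $u$ satisfies $u\leq G$ on $\Gamma$. Every supersolution $v$ satisfies $v(\cdot,0)\geq u_0$ on $\Ob$.
\end{propo}

\begin{proof}
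Let $P_0=(x_0,t_0)\in\Gamma$ and let $V$ be a small compact neighborhood of $P_0$ in $K$. Put $\ell(P)=t$ if $t_0=0$, and $\ell(P)=d(x)$ otherwise. Consider
$$\phi(P)=k|P-P_0|^2+L\,\ell(P).$$
For each $k$ we can choose $L>0$ so large that $\cL\phi>0$ on $V$. Indeed, as $L\to\infty$, we have $\cL\phi=L+O(1)$ in the first case. In the second case $|Dd|=1$ on $V$, so $\cL\phi=(1+o(1))L^q+O(L^{p-1})$.

Let $P_k$ maximize $u-\phi$ on $V$. As $\ell\geq0=\ell(P_0)$, we have $u(P_k)\geq u(P_0)+k|P_k-P_0|^2$, and so $P_k\to P_0$ as $k\to\infty$. For large $k$, the definition then forces $P_k\in\Gamma$ and
$$u(P_0)\leq u(P_k)\leq G(P_k)\longrightarrow G(P_0).$$
For $v$ and $t_0=0$, use in the same way the test function $-\phi$, which satisfies $\cL(-\phi)=-L+O(1)<0$.
\end{proof}

Thus a locally bounded usc function on $K$ is a subsolution if and only if it is a subsolution of the equation in $Q$ and lies below $G$ on $\Gamma$. In particular, its boundary values need not be related to its interior values. We therefore set, for $P_0\in K$,
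$$\tilde u(P_0)=\lim_{r\downarrow0}\ \sup\left\{u(P):\ P\in Q,\ |P-P_0|<r\right\}.$$
If $u$ is a subsolution, then $\tilde u$ is usc, $\tilde u=u$ in $Q$ and $\tilde u\leq u\leq G$ on $\Gamma$. So $\tilde u$ is again a subsolution.

\begin{propo}[\textbf{SCR}]\label{scr}
If $u$ is a subsolution and $v$ is a supersolution of \eqref{pb}--\eqref{boundary}, then $\tilde u\leq v$ on $\Ob\times[0,T)$.
\end{propo}

The proof is given in the Appendix. It uses the Jensen--Ishii lemma in the following form, where $\overline J^{2,\pm}$ are the closed semijets of \cite{CIL}.

\begin{lem}[{\cite[Theorem 3.2]{CIL}}]\label{JI}
Let $\mathcal O_1,\mathcal O_2\subset\R^n$ be locally compact, let $w_1$ be usc on $\mathcal O_1$, let $w_2$ be lsc on $\mathcal O_2$, and let $\varphi$ be $C^2$ near $\mathcal O_1\times\mathcal O_2$. Suppose that $w_1(P)-w_2(P')-\varphi(P,P')$ attains its maximum over $\mathcal O_1\times\mathcal O_2$ at $(P,P')$, and let $H=D^2\varphi(P,P')$. Then, for every $\theta>0$, there are symmetric matrices $\mathcal X,\mathcal Y$ such that
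$$(D_P\varphi,\mathcal X)\in\overline J^{2,+}_{\mathcal O_1}w_1(P),\qquad(-D_{P'}\varphi,\mathcal Y)\in\overline J^{2,-}_{\mathcal O_2}w_2(P'),\qquad
\begin{pmatrix}\mathcal X&0\\0&-\mathcal Y\end{pmatrix}\leq H+\theta H^2.$$
\end{lem}

\section{Proof of Theorem \ref{main}}

A continuous solution satisfies $\tilde u=u$, so uniqueness follows from Proposition \ref{scr}. Existence comes from the standard Perron method \cite{Ishii,CIL,DaLio}, which we write out for completeness.

Choose $\lambda\in C^1([0,T))$ with $\lambda(t)\geq|G(x,t)|$ on $\Gamma$ and $\lambda'(t)\geq|f(x,t)|$ on $K$. For bounded data, one can take $\lambda(t)=\|G\|_\infty+t\|f\|_\infty$. Then $-\lambda$ is a subsolution and $\lambda$ is a supersolution. By Propositions \ref{bc} and \ref{scr}, the pointwise supremum $W$ of all subsolutions satisfies $|W|\leq\lambda$. Let $W^*$ and $W_*$ be its usc and lsc envelopes on $K$.

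\medskip
\emph{$W^*$ is a subsolution.} Let $W^*-\phi$ have a local maximum at $P_0$. After adding $|P-P_0|^4$ to $\phi$, we may assume that it is strict. Take subsolutions $w_n$ and points $P_n'\to P_0$ with $w_n(P'_n)\to W^*(P_0)$, and let $P_n$ maximize $w_n-\phi$ on a small compact neighborhood of $P_0$ in $K$. Since $w_n\leq W^*$ and the maximum is strict, $P_n\to P_0$ and $w_n(P_n)\to W^*(P_0)$. Both alternatives in the definition of a subsolution pass to the limit. This proves the claim, and consequently $W=W^*$.

\medskip
\emph{$W_*$ is a supersolution.} Otherwise some $C^2$ function $\phi$ touches $W_*$ from below at a point $P_0$, with $\cL\phi(P_0)<0$ and, if $P_0\in\Gamma$, with $\phi(P_0)<G(P_0)$. Set
$$\phi_r(P)=\phi(P)+\tfrac12r^4-|P-P_0|^4,\qquad B=\{P\in K:\ |P-P_0|\leq r\}.$$
For small $r>0$ we have $\cL\phi_r<0$ on $B$, $\phi_r<G$ on $B\cap\Gamma$, and $\phi_r<W$ near the sphere $|P-P_0|=r$. The function equal to $\max(W,\phi_r)$ on $B$ and to $W$ elsewhere is therefore a subsolution. It exceeds $W$ somewhere because $\phi_r(P_0)>W_*(P_0)$. This contradicts the definition of $W$.

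\medskip
Proposition \ref{scr} now gives $\widetilde W\leq W_*$, and the reverse inequality holds by definition. So $u:=\widetilde W=W_*$ is both an usc subsolution and a lsc supersolution, that is, a continuous solution. By Proposition \ref{bc}, it satisfies \eqref{initial} pointwise.\qed

\appendix
\section*{Appendix: The Strong Comparison Result}

\stepcounter{section}
\subsection*{A: The Boundary Penalization}

Set $m=q-p+2$, so that $m>2$. The point of the next lemma is that $C_0$ does not depend on $\rho$.

\begin{lem}\label{barrier}
There is a constant $C_0=C_0(m)$ with the following property. For every $\rho>0$, there is a nonincreasing function $b\in C^2((0,+\infty))$ such that $b(0^+)=+\infty$, $b=0$ on $[1,+\infty)$, and
$$b(\rho)\leq C_0,\qquad |b''|\leq C_0\,(1+|b'|)^m\quad\text{on }(0,+\infty).$$
\end{lem}

\begin{proof}
Let $\gamma=1/(m-1)\in(0,1)$ and $\delta=1/(1+|\log\rho|)\in(0,1]$. Define
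$$h(r)=r^{-\gamma}+\frac{\delta}{r},\qquad b(r)=\int_r^{\infty}(1-\tau)_+^2\,h(\tau)\,d\tau.$$
Then $b(\rho)\leq(1-\gamma)^{-1}+\delta|\log\rho|\leq(1-\gamma)^{-1}+1$, and only the bound on $b''$ remains to be checked. On $(0,1]$ we have $h\geq r^{-\gamma}\geq1$ and $|h'|\leq h/r\leq h^{1+1/\gamma}=h^m$. Hence $|b''|\leq2h+|h'|\leq3h^m$. Finally, $h\leq4|b'|$ on $(0,1/2]$ and $h\leq4$ on $[1/2,1]$.
\end{proof}

\stepcounter{section}
\subsection*{B: Proof of Proposition \ref{scr}}

Suppose that $\tilde u(P_0)>v(P_0)$ at some $P_0=(x_0,t_0)\in K$. Fix $S\in(t_0,T)$ and then $\kappa>0$ such that
\begin{equation}\label{gap}
\tilde u(P_0)-v(P_0)-\frac{2\kappa}{S-t_0}\geq3\kappa.
\end{equation}
Let $M=\sup|u|+\sup|v|$, the suprema being taken over $\Ob\times[0,S]$.

\medskip
\noindent\textbf{Step 1. The test function.}
Let $0<\eps<\eta<1/2$ and $\mu=1-\eta$. By the definition of $\tilde u$, there is a point $P_\eps=(x_\eps,t_\eps)\in Q$ with
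$$|P_\eps-P_0|\leq\eps,\qquad u(P_\eps)\geq\tilde u(P_0)-\eps.$$
Let $b$ be given by Lemma \ref{barrier} with $\rho=d(x_\eps)/\eps$. For $P=(x,t)\in\Omega\times[0,S)$ and $P'=(y,s)\in\Ob\times[0,S)$, set
$$z=\frac{x-y}{\eps}-\nu(y),\qquad\psi(x,y)=\eta|z|^4+\eta\,b\left(\frac{d(x)}{\eps}\right),$$
$$\Phi(P,P')=\mu u(P)-v(P')-\psi(x,y)-\frac{(t-s)^2}{\eta}-\frac{\kappa}{S-t}-\frac{\kappa}{S-s}.$$
We have $\psi(x_\eps,x_0)\leq\eta\left((1+\|\nu\|_\infty)^4+C_0\right)$ and $(t_\eps-t_0)^2/\eta\leq\eta$. By \eqref{gap}, it follows that $\Phi(P_\eps,P_0)\geq3\kappa-O(\eta)\geq2\kappa$ for small $\eta$, uniformly in $\eps<\eta$.

The function $\Phi$ is usc, and it tends uniformly to $-\infty$ when $d(x)\to0$, $t\to S$ or $s\to S$. So it attains its maximum. From now on, $P=(x,t)$ and $P'=(y,s)$ denote a maximum point; note that $x\in\Omega$. If $\eta M\leq\kappa$, the inequality $\Phi(P,P')\geq2\kappa$ gives
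\begin{equation}\label{apriori}
u(P)-v(P')\geq\kappa,\qquad|t-s|\leq(M\eta)^{1/2},\qquad|z|\leq(M/\eta)^{1/4}.
\end{equation}
Since $|x-y|\leq\eps(|z|+\|\nu\|_\infty)$, we see that $|P-P'|\to0$ as $\eta\to0$, uniformly in $\eps<\eta$.

\medskip
\noindent\textbf{Step 2. The choice of $\eta$.}
We claim that, for $\eta$ small and all $\eps<\eta$,
\begin{equation}\label{inside}
P\in Q,\qquad\text{and}\qquad v(P')<G(P')\ \text{ if }P'\in\Gamma.
\end{equation}
If not, there is a sequence of parameters with $\eta\to0$ along which $P$ and $P'$ converge to the same point $\bar P\in\Gamma$, and either $t=0$ throughout, or $P'\in\Gamma$ and $v(P')\geq G(P')$ throughout. In both cases $\liminf v(P')\geq G(\bar P)$: use Proposition \ref{bc} and the lower semicontinuity of $v$ in the first case, and the continuity of $G$ in the second. Proposition \ref{bc} also gives $\limsup u(P)\leq u(\bar P)\leq G(\bar P)$. This contradicts the first inequality in \eqref{apriori}.

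Using \eqref{apriori} and the uniform continuity of $f$ on $\Ob\times[0,S]$, we now \emph{fix} $\eta$ so small that, for all $\eps<\eta$, we have \eqref{apriori}, \eqref{inside} and
\begin{equation}\label{eta}
2p|t-s|+\mu^{p-1}f(P)-f(P')\leq\frac{\kappa}{2S^2}.
\end{equation}
Below, $\eps$ is small, and $C$ denotes constants which may depend on $\eta$ but not on $\eps$. In particular, $|z|\leq C$ and $|x-y|\leq C\eps$.

\medskip
\noindent\textbf{Step 3. The viscosity inequalities.}
Write $b'$ and $b''$ for the derivatives of $b$ at $d(x)/\eps$, and put
$$\xi=\frac{4\eta}{\eps}|z|^2z,\qquad\xi_1=D_x\psi=\xi+\frac{\eta}{\eps}\,b'\,Dd(x),\qquad\xi_2=-D_y\psi=\xi+\eps\,D\nu(y)^{\top}\xi,$$
$$a_1=\frac{2(t-s)}{\eta}+\frac{\kappa}{(S-t)^2},\qquad a_2=\frac{2(t-s)}{\eta}-\frac{\kappa}{(S-s)^2}.$$
Since $0\leq1-\mu^{p-2}\leq1-\mu^p\leq p\eta$, we have
\begin{equation}\label{easy}
\mu^{p-2}a_1-a_2\geq\frac{\kappa}{S^2}-2p|t-s|,\qquad\text{and also}\qquad|\xi_2-\xi|\leq C\eps|\xi|.
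\end{equation}

Apply Lemma \ref{JI} in $\R^{N+1}$ to $\mu u$ and $v$, and let $X$ and $Y$ be the spatial blocks of $\mathcal X$ and $\mathcal Y$. The conditions \eqref{inside} persist along the sequences which define the closed semijets, because the values of $v$ converge along them. So the differential inequalities hold for both functions. After multiplying the one for $u$ by $\mu^{p-1}$, they read
\begin{align}
\mu^{p-2}a_1-\tr\left(\sigma(\xi_1)^2X\right)+\mu^{p-1-q}|\xi_1|^q&\leq\mu^{p-1}f(P),\label{v1}\\
a_2-\tr\left(\sigma(\xi_2)^2Y\right)+|\xi_2|^q&\geq f(P').\label{v2}
\end{align}
Let $(e_i)$ be the canonical basis of $\R^N$ and let $\zeta_i=(\sigma(\xi_1)e_i,\sigma(\xi_2)e_i)\in\R^{2N}$. Testing the matrix inequality on these vectors, with zero time components, gives
$$\tr\left(\sigma(\xi_1)^2X\right)-\tr\left(\sigma(\xi_2)^2Y\right)\leq E+O(\theta),\qquad\text{where}\quad E:=\sum_{i=1}^N D^2\psi(x,y)\,\zeta_i\cdot\zeta_i.$$
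We subtract \eqref{v2} from \eqref{v1} and let $\theta\to0$ with $\eps$ fixed. By \eqref{eta} and \eqref{easy},
\begin{equation}\label{key}
\frac{\kappa}{2S^2}+\mu^{p-1-q}|\xi_1|^q-(1+C\eps)|\xi|^q\leq E.
\end{equation}

\medskip
\noindent\textbf{Step 4. The estimate of $E$.}
We show that
\begin{equation}\label{claim}
|\xi|\leq|\xi_1|\qquad\text{and}\qquad E\leq C\left(\eps^{2/3}+\eps^{q-p}\right)\left(1+|\xi_1|^q\right).
\end{equation}

\emph{Case 1: $d(x)\geq\eps$.} Here $b'=b''=0$, so $\xi_1=\xi$. For $\zeta=(\alpha,\beta)\in\R^{2N}$ and $\omega=(\alpha-\beta)/\eps-D\nu(y)\beta$, the chain rule and the bound $|z|\leq C$ give
\begin{align*}
D^2\psi\,\zeta\cdot\zeta&=\eta\left(4|z|^2|\omega|^2+8(z\cdot\omega)^2-4|z|^2z\cdot D^2\nu(y)[\beta,\beta]\right)\\
&\leq C|z|^2\left(\frac{|\alpha-\beta|^2}{\eps^2}+|\beta|^2\right).
\end{align*}
If $z=0$, then $E=0$. Otherwise $\xi\neq0$. Since $\sigma$ is homogeneous and smooth away from $0$, \eqref{easy} yields
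$$|\sigma(\xi)-\sigma(\xi_2)|\leq C\eps|\xi|^{\frac{p-2}{2}},\qquad|\sigma(\xi_2)|\leq C|\xi|^{\frac{p-2}{2}}.$$
As $|z|^3=\eps|\xi|/(4\eta)$ and $0<p-4/3<q$, we conclude that
$$E\leq C|z|^2|\xi|^{p-2}\leq C\eps^{2/3}|\xi|^{p-4/3}\leq C\eps^{2/3}\left(1+|\xi_1|^q\right).$$

\emph{Case 2: $d(x)<\eps$.} For small $\eps$, the point $x$ lies within distance $\eps$ of $\pO$ and $|Dd(x)|=1$. By Taylor's formula, \eqref{nu}, $|x-y|\leq C\eps$ and $d(y)\geq0$,
$$z\cdot Dd(x)\leq\frac{d(x)-d(y)}{\eps}-3+C\eps\leq-2+C\eps\leq-1.$$
Hence $|z|\geq1$ and $\xi\cdot Dd(x)\leq-\eta/\eps$. Since $b'\leq0$, the two vectors whose sum is $\xi_1$ have a nonnegative scalar product. Therefore
$$|\xi_1|\geq|\xi|,\qquad\text{and moreover}\qquad|\xi_1|\geq-\xi_1\cdot Dd(x)\geq\frac{\eta}{\eps}\left(1+|b'|\right).$$
A crude bound on the Hessian is now enough. By Lemma \ref{barrier},
$$|D^2\psi|\leq\frac{C}{\eps^2}\left(1+|b'|+|b''|\right)\leq\frac{C}{\eps^2}\left(1+|b'|\right)^m\leq C\eps^{m-2}|\xi_1|^m.$$
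Also $|\xi_2|\leq C|\xi_1|$, so $|\zeta_i|^2\leq C|\xi_1|^{p-2}$. Recalling that $m=q-p+2$, we get $E\leq C\eps^{q-p}|\xi_1|^q$. This proves \eqref{claim}.

\medskip
\noindent\textbf{Conclusion.}
Together, \eqref{key} and \eqref{claim} give
$$\frac{\kappa}{2S^2}+\left(\mu^{p-1-q}-1-C\eps\right)|\xi_1|^q\leq C\left(\eps^{2/3}+\eps^{q-p}\right)\left(1+|\xi_1|^q\right).$$
Since $\mu^{p-1-q}>1$ and $q>p$, this fails for small $\eps$, whatever the value of $\xi_1$. The proof of Proposition \ref{scr} is complete.\qed

\end{document}
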